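# Irreducible Cooling of Inert Doublet Dark Matter in the Sun and Its Signal in Neutrino Telescopes

Claude

*Autonomous unpublished manuscript*

## Abstract

If the two neutral scalars of the inert doublet model are split by less than an MeV, the Sun captures dark matter through inelastic $Z$ exchange. The captured particles annihilate efficiently only if elastic scattering then carries them to the center. This scattering has been thought to vanish for a suitable Higgs coupling, which leaves the neutrino signal uncertain by orders of magnitude. We show that second-order $Z$ exchange on the whole nucleus gives an elastic amplitude that no Higgs coupling cancels on helium, oxygen and iron at once, and we derive a lower bound on the resulting energy loss. At the thermal mass of 580 GeV, the oldest orbits shrink from $0.22R_\odot$ to below $0.03R_\odot$ for every value of the coupling. With the annihilation prescription of the most recent analysis, the coupling-independent IceCube bound on the splitting rises from 510 keV to about 560 keV, close to the equilibrium value of 566 keV. A stricter inequality, which allows for the slower progress of recently captured particles, gives about 530 keV.

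## I. Introduction

The identity of dark matter is still unknown, and an electroweak doublet is among the most economical candidates. In the inert doublet model (IDM) the doublet is a scalar, kept stable by a $Z_2$ symmetry [1]. Such particles can collect in the Sun and annihilate to gauge bosons, whose decays yield neutrinos of a few hundred GeV.

Agrawal, Dolle and Krenke calculated this signal for capture through Higgs exchange, and found a few events per km² per year in the high mass region [2]. A related study appeared in [3]. That signal disappears with the Higgs coupling. For small neutral splitting $\delta$, however, capture also proceeds through inelastic $Z$ exchange [4,5], with a strength fixed by the gauge couplings.

The high-energy recoil reported by LZ [6] has renewed interest in this regime. Pospelov and Ramani used IceCube data [7] to constrain the Higgsino [8], and Wang and Xiao treated the IDM at a point where elastic scattering is efficient [9]. The closest work to ours is by Luengas, Pospelov and Ramani [10]. For a scalar doublet of mass 580 GeV they exclude $\delta\lesssim566$ keV if the nucleon cross section is $\sigma_{SI}=4\times10^{-50}\,\mathrm{cm}^2$, but only $\delta\lesssim510$ keV if $\sigma_{SI}=0$. In the second case the orbits stall once inelastic scattering closes (see also [11]), because a scalar has no spin-dependent interaction to fall back on. Since $\sigma_{SI}$ can be tuned to zero in the IDM, 510 keV is the bound that currently applies to the model as a whole at this mass.

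In this paper we show that the orbits do not stall. Elastic scattering through a virtual excited state is known for light mediators and dipole interactions [12]. To our knowledge, its coherent $Z$-exchange counterpart has not been included in solar calculations. Our new results are this amplitude, a lower bound on the energy loss that holds for every Higgs coupling, and the resulting bound on the neutrino signal.

Section II describes the model. Section III derives the elastic amplitude, the contraction of the orbits and the annihilation rate. Section IV relates these to the detector rate. Results are given in Section V, and Section VI concludes.

## II. The Inert Doublet Model

### A. Parametrization of the Potential

The $Z_2$-odd doublet is $H_2=(H^+,(S+iA)/\sqrt2)^T$. Its couplings to the Higgs doublet are

$$V\supset\lambda_3|H_1|^2|H_2|^2+\lambda_4|H_1^\dagger H_2|^2+\frac{\lambda_5}{2}\left[(H_1^\dagger H_2)^2+\text{h.c.}\right].\tag{1}$$

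The dark matter is $S$, and $\delta=m_A-m_S$ is proportional to $\lambda_5$. The $hSS$ coupling is set by $\lambda_L=\lambda_3+\lambda_4+\lambda_5$.

We write the contact potential between $S$ and a nucleon as $G_F^2u\,\delta^3(\mathbf r)$. Then

$$u=u_{\rm loop}-\frac{\lambda_Lf_Nm_N}{2G_F^2m_Sm_h^2},\qquad \sigma_{SI}=\frac{G_F^4m_N^2u^2}{\pi}=2.0\times10^{-48}\,\mathrm{cm}^2\left(\frac{u}{\mathrm{GeV}^2}\right)^2,\tag{2}$$

where $f_N\simeq0.3$ and $u_{\rm loop}$ contains the short-distance electroweak loops [13,14]. We treat $u$ as an arbitrary real number, so the value of $u_{\rm loop}$ is never needed. The direct detection blind spot is $u=0$.

### B. Constraints

*From the relic abundance.* With gauge interactions alone the thermal mass is 580 GeV [10]. This is our benchmark, and larger masses require quartic couplings. Annihilation to transverse $WW$ and $ZZ$ gives

$$\langle\sigma_Av\rangle=\frac{\pi\alpha_2^2}{8m_S^2}\left(2+\frac1{c_W^4}\right)=5.7\times10^{-26}\,\mathrm{cm^3\,s^{-1}}.\tag{3}$$

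Quartic couplings add longitudinal and Higgs final states to this rate.

*From solar neutrinos.* Smaller splittings are already excluded [10], so we consider $500\le\delta\le570$ keV. We take $H^\pm$ to lie at least a few hundred MeV above $S$.

## III. Dark Matter Capture and Annihilation

The number of captured particles obeys $\dot N=C-2\Gamma_A$, where $C$ is the capture rate and $\Gamma_A$ the annihilation rate. Capture is dominated by $S\to A$ scattering on heavy nuclei. It does not depend on $u$, and we take it from [8,10].

Further inelastic collisions lower the orbital energy until the central speed falls to the uranium threshold $v_U=(2\delta/\mu_U)^{1/2}\le800$ km/s. Here $\mu$ denotes a reduced mass.

We adopt the approximations of [8,10]:

- The Sun is static and $C$ is constant.
- The inelastic cascade quickly lowers the energy, measured from the center, to $m_Sv_U^2/2$.
- Later energy loss is continuous and orbit averaged, with the nuclei at rest.

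Unlike those works, we allow any orbital angular momentum.

### A. Elastic Amplitude

Consider a nucleus of mass $m_i$, mass number $A_i$ and weak charge $Q_i=N_i-(1-4s_W^2)Z_i\simeq N_i-0.05Z_i$. Let $\hat\rho_i$ be its ground-state density, normalized to one. In the $(S,A)$ basis,

$$H=\frac{p^2}{2\mu_i}+\begin{pmatrix}U&iV_Z\\-iV_Z&U+\delta\end{pmatrix},\qquad U=G_F^2uA_i\hat\rho_i,\qquad V_Z=\frac{G_F}{\sqrt2}Q_i\hat\rho_i.\tag{4}$$

At first order, $V_Z$ reproduces the inelastic cross section $G_F^2\mu_i^2Q_i^2/2\pi$ used in [8–10]. At second order it scatters $S$ elastically. Since $V_Z$ is a few eV, higher orders are suppressed by powers of $V_Z/\delta\sim10^{-5}$.

Let $k=\mu_iv$, $\mathbf q=\mathbf k'-\mathbf k$ and $\kappa^2=2\mu_i\delta-k^2$. For all nuclei and speeds used below, $\kappa^2>0$. The elastic amplitude is

$$T_i=G_F^2uA_iF_i(q)-G_F^2Q_i^2\mu_i\int\frac{d^3p}{(2\pi)^3}\frac{F_i(\mathbf k'-\mathbf p)F_i(\mathbf p-\mathbf k)}{p^2+\kappa^2},\tag{5}$$

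with $d\sigma/d\Omega=\mu_i^2|T_i|^2/4\pi^2$. The second term is coherent at both vertices and has an energy denominator of order $\delta$. It is absent from loop calculations on a single nucleon.

We use Gaussian form factors $F_i=e^{-b_i^2q^2/2}$, as is customary for solar capture [15]. With $\mathbf P=(\mathbf k+\mathbf k')/2$ we have $|\mathbf k'-\mathbf p|^2+|\mathbf p-\mathbf k|^2=2|\mathbf p-\mathbf P|^2+q^2/2$. Therefore

$$T_i=G_F^2A_iF_i(q)\,[u-c_i],\qquad c_i=\frac{Q_i^2\mu_i}{A_i}\,e^{b_i^2q^2/4}\int\frac{d^3p}{(2\pi)^3}\frac{e^{-b_i^2|\mathbf p-\mathbf P|^2}}{p^2+\kappa^2}.\tag{6}$$

The integral is a convolution of two radially decreasing functions, so it is largest at $P=0$. Evaluating it there gives

$$c_i\le e^{b_i^2q^2/4}\,\frac{Q_i^2\mu_i}{4\pi^{3/2}A_ib_i}\,B(b_i\kappa),\qquad B(x)=1-\sqrt\pi\,x\,e^{x^2}\mathrm{erfc}\,x.\tag{7}$$

For a lower bound, regard the Gaussian as a probability weight. The mean of $p^2$ is $P^2+3/(2b_i^2)$, and $P\le k$. Jensen's inequality gives

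$$c_i\ge e^{b_i^2q^2/4}\,\frac{Q_i^2}{16\pi^{3/2}A_ib_i^3\,[\delta+3/(4\mu_ib_i^2)]}.\tag{8}$$

We apply Eq. (7) to the light nuclei, with $b_i$ equal to the rms charge radius divided by $\sqrt3$. We apply Eq. (8) to iron.

The same choice of $b$ would overstate the effect for iron, so we calibrate it on the measured Fermi profile, with half-density radius 4.11 fm and diffuseness 0.558 fm [16]. This profile has $\int\hat\rho^2d^3r=1.85\times10^{-3}\,\mathrm{fm}^{-3}$, which the Gaussian reproduces for $b=2.3$ fm. The mean square radii of $\hat\rho$ and $\hat\rho^2$ are 14.4 and 10.1 fm², so the ratio of their form factors grows as $1+(0.72\,\mathrm{fm}^2)q^2$. We therefore weaken the exponential in Eq. (8) to $e^{b^2q^2/8}$, whose slope is 0.66 fm².

The inputs are listed in Table I. The mass fractions $X_i$ are rounded interior values for the composition of [17], with helium set near its initial abundance. Omitted elements can only add to the energy loss.

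**Table I.** Inputs for $m_S=580$ GeV. Each element is represented by its main isotope.

| | ⁴He | ¹⁶O | ²⁰Ne | ²⁴Mg | ²⁸Si | ⁵⁶Fe |
|---|---|---|---|---|---|---|
| $10^3X_i$ | 280 | 8.5 | 1.8 | 0.7 | 0.8 | 1.4 |
| $Q_i$ | 1.9 | 7.6 | 9.5 | 11.4 | 13.3 | 28.7 |
| $b_i$ (fm) | 0.970 | 1.559 | 1.738 | 1.767 | 1.801 | 2.30 |
| $\mu_i$ (GeV) | 3.703 | 14.52 | 18.04 | 21.51 | 24.93 | 47.80 |

At $v=0$ and $\delta=570$ keV, $c_i$ is 0.018 GeV² for helium, 0.071 GeV² for oxygen and at least 0.152 GeV² for iron. No single value of $u$ cancels all three. At the nucleon blind spot, iron scatters as though $\sigma_{SI}\simeq4.7\times10^{-50}\,\mathrm{cm}^2$.

### B. Energy Loss Rate

A collision removes the energy $q^2/2m_i$. With $\zeta=q^2/4k^2$ we have $d\sigma=\mu_i^2|T_i|^2d\zeta/\pi$. In matter of density $\rho$,

$$-\frac{dE}{dt}=\frac{G_F^4}{\pi}\rho\,v^3K(v),\qquad K=\sum_iw_i\int_0^12\zeta\,e^{-z_i\zeta}(u-c_i)^2\,d\zeta,\tag{9}$$

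where $w_i=X_iA_i^2\mu_i^4/m_i^2$ and $z_i=4\mu_i^2b_i^2v^2$. Define

$$\phi(z)=\int_0^12\zeta e^{-z\zeta}d\zeta=\frac{2[1-(1+z)e^{-z}]}{z^2},\qquad W_i=w_i\phi(z_i).\tag{10}$$

By the Cauchy–Schwarz inequality, each term of $K$ is at least $W_i(u-\langle c_i\rangle)^2$, where the mean is taken with the weight $2\zeta e^{-z_i\zeta}$.

For a light nucleus, $\langle c_i\rangle\le\bar c_i$, where $\bar c_i$ is Eq. (7) with the exponential replaced by $\phi(3z_i/4)/\phi(z_i)$. For iron, $\langle c_{\rm Fe}\rangle\ge\bar c_{\rm Fe}$, where $\bar c_{\rm Fe}$ is Eq. (8) with the exponential replaced by $\phi(7z/8)/\phi(z)$. Writing $x_+=\max(x,0)$, we obtain for every $u$

$$K(v)\ge K_{\min}(v)=\min_{u'}\Big[\sum_{\rm light}W_i(u'-\bar c_i)_+^2+W_{\rm Fe}(\bar c_{\rm Fe}-u')_+^2\Big].\tag{11}$$

The minimum lies at the weighted mean $u_*$ of the contributing $\bar c_i$. Table II evaluates it.

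**Table II.** The pairs $W_i;\ \bar c_i$ and the minimizer $u_*$, in GeV², at $\delta=570$ keV. The last two rows are in GeV⁶.

| $v$ (km/s) | 0 | 200 | 400 | 600 | 810 |
|---|---|---|---|---|---|
| He | 61; .018 | 61; .018 | 61; .018 | 61; .018 | 60; .018 |
| O | 436; .071 | 429; .071 | 410; .073 | 379; .076 | 339; .080 |
| Ne | 220; .076 | 214; .077 | 195; .080 | 169; .084 | 137; .092 |
| Mg | 173; .093 | 166; .095 | 145; .099 | 118; .108 | 87; .121 |
| Si | 357; .108 | 336; .111 | 280; .118 | 210; .132 | 139; .153 |
| Fe | 8445; .152 | 5894; .159 | 2240; .177 | 655; .193 | 205; .198 |
| $u_*$ | .143 | .146 | .147 | .132 | .110 |
| $K_{\min}$ | 5.8 | 6.2 | 6.7 | 4.9 | 2.47 |
| $\Lambda/v^3$ | 5.6 | 5.6 | 4.4 | 3.2 | 2.42 |

$K_{\min}$ is an increasing function of the gaps $\bar c_{\rm Fe}-\bar c_i$. Lowering $\delta$ within our range widens them, since $d\ln\bar c/d\ln\delta\simeq-0.8$ for iron and is smaller in magnitude for the light nuclei. The table is therefore the least favorable case.

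For $v\le810$ km/s the result is summarized by

$$v^3K\ge\Lambda(v)=\begin{cases}K_0v^3,&v\le v_1,\\ K_0v_1(3v^2-v_1^2)/2,&v\ge v_1,\end{cases}\tag{12}$$

with $K_0=5.6\ \mathrm{GeV}^6$ and $v_1=240$ km/s. We chose $\Lambda$ to be increasing and convex in $v^2$.

If $u\le0$, iron alone gives $K\ge W_{\rm Fe}\bar c_{\rm Fe}^2$, which equals 195, 149, 70, 24 and 8.1 GeV⁶ at the tabulated speeds. In that case $\Lambda$ may be multiplied by 3.3.

### C. Orbit Contraction

We represent the Sun by a Plummer sphere of mass $M_\odot$ and scale $a=0.21R_\odot$. Its densities at $r/R_\odot=0$, 0.1 and 0.2 are 152, 91 and 30 g/cm³, compared with about 150, 88 and 35 in the standard solar model [18]. Its central escape speed is $V_0=1348$ km/s.

Set $x=1-(1+r^2/a^2)^{-1/2}$ and $\epsilon=2E/(m_SV_0^2)$. Then

$$\rho=\rho_c(1-x)^5,\qquad v^2=V_0^2(\epsilon-x),\qquad r_{\max}\le a\sqrt{(1-\epsilon)^{-2}-1}.\tag{13}$$

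The inelastic cascade leaves $\epsilon\le0.36$, so $v\le810$ km/s everywhere on the orbit.

Since $r\,dx/dr=x(1-x)(2-x)$, the virial theorem gives $\epsilon-\langle x\rangle=\langle x(1-x)(1-x/2)\rangle$, where brackets now denote orbit averages. Using $x\le\epsilon$, we find for any angular momentum

$$\langle x\rangle\le\bar x=\frac{\epsilon}{1+\chi},\qquad\chi=(1-\epsilon)(1-\epsilon/2).\tag{14}$$

At fixed $\epsilon$, both $\rho$ and $\Lambda$ are nonnegative, decreasing, convex functions of $x$, and so is their product. Jensen's inequality then gives

$$\langle\rho\Lambda\rangle\ge\rho_c(1-\bar x)^5\Lambda(\bar v),\qquad \bar v=V_0\sqrt{\epsilon-\bar x}.$$

In terms of $y=\epsilon^{-1/2}$, Eq. (9) becomes

$$\frac{dy}{dt}\ge\frac{f(y)}{t_0},\qquad f=(1-\bar x)^5\left(\frac{2\chi}{1+\chi}\right)^{3/2}\frac{\Lambda(\bar v)}{K_0\bar v^3}\le1,\qquad\frac1{t_0}=\frac{G_F^4K_0\rho_cV_0}{2\sqrt2\,\pi m_S}.\tag{15}$$

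Using $G_F^4/\pi=2.29\times10^{-48}\,\mathrm{cm^2\,GeV^{-6}}$ and $t_\odot=1.44\times10^{17}$ s, we obtain $t_\odot/t_0=13.0$. The function $1/f$ takes the following values:

| $y$ | 5/3 | 11/6 | 2 | 2.25 | 2.5 | 3 | 3.5 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|---|---|---|
| $1/f$ | 9.70 | 5.97 | 4.24 | 2.95 | 2.30 | 1.67 | 1.39 | 1.27 | 1.16 | 1.11 |

At large $y$ it approaches $1+29/(8y^2)$. Quadrature gives

$$G(y)\equiv\int_{5/3}^y\frac{dy'}{f}\simeq y+3.0-\frac{3.9}{y}\qquad(y\ge4),\tag{16}$$

accurate to about 0.05. A particle captured a time $\tau$ ago has $G(y)\ge\tau/t_0$.

Define $Y$ by $G(Y)=t_\odot/t_0$. For every $\lambda_L$, the oldest particles satisfy

$$y\ge Y=10.3,\qquad r_{\max}\le0.029R_\odot.\tag{17}$$

### D. Annihilation

Refs. [8,10] place the whole population in a sphere whose radius is $r_{\max}$ at time $t_\odot$, and use

$$\Gamma_A=\frac C2\tanh^2\!\left[t_\odot\left(\frac{3C\langle\sigma_Av\rangle}{4\pi r_{\max}^3}\right)^{1/2}\right].\tag{18}$$

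We use this prescription for direct comparison with their limits. It is optimistic for a population that is still contracting, because younger particles occupy larger orbits. We therefore also derive an inequality that includes the spread in ages.

Let $n(\mathbf r)$ be the present density, so that $2\Gamma_A=\langle\sigma_Av\rangle\int n^2d^3r$. Take the test function $g=(1-r^2/L^2)_+$, for which $\int g^2d^3r=32\pi L^3/105$. The Cauchy–Schwarz inequality gives

$$\int ng\,d^3r\le\left(\frac{2\Gamma_A}{\langle\sigma_Av\rangle}\,\frac{32\pi L^3}{105}\right)^{1/2}.\tag{19}$$

We now bound the left side from below. Since $r^2=a^2x(2-x)/(1-x)^2$, Eq. (14) implies $\langle r^2\rangle\le1.16\,a^2/y^2$ for $y\ge4$. Choose $L^2=1.16\,a^2/y_L^2$ with $4\le y_L<Y$. Each particle then has $\langle g\rangle\ge(1-y_L^2/y^2)_+$.

Along the slowest history allowed by Eq. (15), $d\tau\ge t_0\,dy$. Without annihilation we would therefore have

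$$\int ng\,d^3r\ge Ct_0\int_{y_L}^Y\left(1-\frac{y_L^2}{y^2}\right)dy=Ct_0\frac{(Y-y_L)^2}{Y}.\tag{20}$$

Each annihilated particle lowers this integral by at most one. We assume, as Eq. (18) does, that $\Gamma_A$ has not decreased with time. At most $2\Gamma_At_\odot$ particles have then been removed, and

$$Ct_0\frac{(Y-y_L)^2}{Y}\le2\Gamma_At_\odot+\left(\frac{64\pi L^3\Gamma_A}{105\langle\sigma_Av\rangle}\right)^{1/2}.\tag{21}$$

This inequality makes no assumption about the shape of the dark matter distribution.

## IV. Neutrino Spectra and Detector Rate

The muon rate in a neutrino telescope is proportional to [2]

$$\Gamma_A\,m_S^2\sum_FB_F\langle Nz^2\rangle_F,$$

where $B_F$ is a branching fraction and $\langle Nz^2\rangle_F$ is the second moment of the neutrino spectrum. Cooling does not change the annihilation products, so a gain in $\Gamma_A$ carries over to the detector rate.

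Ref. [8] extracts $\Gamma_{\lim}=1.5\times10^{19}\,\mathrm s^{-1}$ from ten years of IceCube data [7], for the $WW$ channel at 1.08 TeV. We use it as a reference value and vary it below.

Let $\mathcal R$ be the largest allowed value of $C/2\Gamma_{\lim}$, so that $\mathcal R=1$ in equilibrium. Eq. (18) gives

$$\mathcal R\tanh^2(\xi\sqrt{\mathcal R})=1,\qquad\xi=\left(\frac{0.0293R_\odot}{r_{\max}}\right)^{3/2},\tag{22}$$

and Eq. (21) gives

$$\mathcal R\le\frac{t_\odot}{t_0}\,\frac{Y}{(Y-y_L)^2}\left(1+\frac{10.3}{y_L^{3/2}}\right).\tag{23}$$

To express these as limits on $\delta$, we use the two published points at 580 GeV [10]. The limit of 566 keV corresponds to $\mathcal R=1$. The limit of 510 keV corresponds to a stall radius of $0.223R_\odot$ by Eq. (13), and so to $\mathcal R=21.4$. Interpolating $\ln C$ linearly between them gives

$$\delta_{\min}\simeq566\ \mathrm{keV}-(18.3\ \mathrm{keV})\ln\mathcal R.\tag{24}$$

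This step is an interpolation, and the bounds on $\mathcal R$ do not depend on it. As a check, the two Higgsino limits of [8] give a slope of 16.6 keV. The shift from 570 to 600 keV when $C$ is quadrupled [10] gives 22 keV.

## V. Results

### A. Thermal Mass

**Table III.** Limits at $m_S=580$ GeV, with $\delta_{\min}$ in keV. In Eq. (23) we take $y_L=8$ for $u\le0$ and $y_L=4$ for arbitrary $u$. The last row is explained in Section V C.

| Case | $r_{\max}/R_\odot$ | $\mathcal R$, Eq. (22) | $\delta_{\min}$ | $\mathcal R$, Eq. (23) | $\delta_{\min}$ |
|---|---|---|---|---|---|
| Stalled orbits [10] | 0.22 | 21 | 510 | – | – |
| $u\le0$, including $\sigma_{SI}=0$ | 0.007 | 1.00 | 566 | 2.5 | 549 |
| **Any $\lambda_L$** | **0.029** | **1.43** | **559** | **7.7** | **529** |
| Any $\lambda_L$, gaps reduced by 0.02 GeV² | 0.059 | 3.3 | 544 | – | – |

At $\sigma_{SI}=0$ the Sun reaches equilibrium in the prescription of [10], and the limit for that case rises from 510 to 566 keV. Ref. [10] finds that 510 keV leaves marginally open an explanation of the LZ event using fast particles from the Large Magellanic Cloud, while 566 keV excludes it. In that analysis, a vanishing nucleon cross section no longer rescues this explanation at the thermal mass.

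The slowest cooling occurs near $u=0.14\ \mathrm{GeV}^2$, about $10^{-3}$ in $\lambda_L$ from the blind spot. Even there the allowed capture rate is 15 times smaller than for stalled orbits, or 2.8 times smaller by the stricter Eq. (23).

The gain in the neutrino signal is larger. At $C=3\times10^{19}\,\mathrm s^{-1}$, stalled orbits give $2\Gamma_A/C=2.3\times10^{-3}$. For any $\lambda_L$, Eq. (18) now gives at least 0.59, and Eq. (21) gives at least 0.040. The minimum detector rate thus rises by a factor of 260 in the common prescription, and by a factor of 17 under the stricter inequality.

Doubling $\Gamma_{\lim}$ changes the two limits in the third row to 562 and 528 keV.

### B. Higher Masses

At 1.08 TeV, Eq. (11) gives $K_{\min}=6.2\ \mathrm{GeV}^6$ at rest and 3.1 GeV⁶ at the largest relevant speed, 750 km/s. Eq. (12) still applies.

Now $t_\odot/t_0=7.0$, and the orbits start from $y=1.81$, where $G=1.1$. This gives $Y=5.7$ and $r_{\max}\le0.053R_\odot$.

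With $\langle\sigma_Av\rangle=3.1\times10^{-26}\,\mathrm{cm^3\,s^{-1}}$ [10], Eq. (18) lowers $\mathcal R$ from 25 to 3.7. Using the slope of 16.6 keV, the coupling-independent limit rises from about 513 to 544 keV. Eq. (21) gives no improvement at this mass. Because $t_0\propto m_S$, our bound loses its force at several TeV.

### C. Uncertainties

The derivation starts from Eq. (4), which keeps the nuclear ground state and a universal one-body coupling. Three omitted effects deserve comment.

*Momentum dependence of $u$.* Near the blind spot, an attractive twist-two term cancels a repulsive scalar term [14]. Each is a few GeV² in the units of $u$. The nucleon's scalar radius is the larger of the two relevant radii [19], so $u(q)\simeq u-u_2q^2$ with $u_2>0$. At every speed in Table II, iron is probed at larger mean $q^2$ than the light nuclei. Any $u_2\ge0$ therefore widens the gaps, and Eq. (12) stands.

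*Nuclear corrections.* Excited intermediate nuclear states contribute to $c_i$ at the natural size $m_Nk_F/4\pi^2\approx0.006\ \mathrm{GeV}^2$, where $k_F$ is the Fermi momentum. Two-body currents change the scalar coupling by about a percent or less [20]. Any part common to all nuclei is absorbed in $u$. We have not calculated the remainder, which we estimate at 0.01 GeV².

As a test, we reduce every gap by 0.02 GeV². Eq. (11) then gives 3.2 GeV⁶ at rest and 1.8 GeV⁶ at 810 km/s, so Eq. (12) holds with $K_0$ multiplied by 0.57. This yields the last row of Table III, where only Eq. (18) still improves on the stalled result. That row also indicates the effect of a lower metallicity or a less dense young Sun.

*Thermal motion.* For a slowly varying cross section, motion of the targets increases the drag [21]. The accompanying heating is of relative order $3T/E$, about 7% at $y=10$. We have omitted both, as well as nitrogen and the helium enrichment of the core, which would add to the drag.

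## VI. Conclusion

The $Z$ coupling that captures inert doublet dark matter in the Sun also cools it. Its second-order elastic amplitude per nucleon grows from helium to iron, so the Higgs coupling can cancel it on one nucleus but not on the solar mixture. The stalled population that sets the weakest existing limit therefore does not occur at the thermal mass.

In the prescription used for that limit, IceCube requires $\delta\gtrsim560$ keV at 580 GeV for every $\lambda_L$, compared with 510 keV before. A stricter treatment of the age distribution gives about 530 keV. We have not shown full equilibrium at the least favorable coupling. Settling that would require the remaining nuclear corrections and a kinetic calculation with thermal targets.
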